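\documentclass[10pt]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\hX}{\widehat{\mathbb X}}
\newcommand{\hY}{\widehat{\mathbb Y}}
\newcommand{\W}{\mathscr W}
\newcommand{\Ho}{\mathscr H}
\newcommand{\onto}{\xrightarrow{\textnormal{onto}}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1} {\it (#2)}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Limits of Sobolev homeomorphisms without boundary regularity]{Weak and strong limits of Sobolev homeomorphisms\\ without boundary regularity}
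\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ and $\Y$ be bounded finitely connected planar domains without isolated boundary points, and let $2\le p<\infty$. We prove that every nondegenerate weak $\W^{1,p}$-limit of homeomorphisms of $\X$ onto $\Y$ becomes a strong limit of diffeomorphisms once it is made constant on the open sets that the sequence drives into a single prime end. Hence such weak limits are strong limits, for every $\X$, as soon as $\partial\Y$ is locally connected, and the $p$-harmonic energy has no Lavrentiev gap for any $\Y$. An example shows that the correction cannot be omitted for any exponent.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $\X$ and $\Y$ are bounded planar domains whose boundaries have $\ell<\infty$ components, none of them a point. Nothing else is assumed about them. We write $\Ho_p(\X,\Y)$ for the class of homeomorphisms $\X\onto\Y$ in $\W^{1,p}(\X,\R^2)$, and $\overline\Ho_p(\X,\Y)$ and $\widetilde\Ho_p(\X,\Y)$ for the sets of strong and of weak limits of sequences from this class.

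\begin{theorem}\label{thm}
Let $2\le p<\infty$ and $f\in\widetilde\Ho_p(\X,\Y)$. If $p=2$ and $\ell=1$, assume that $J_f\not\equiv0$. Then there are $h\in\overline\Ho_p(\X,\Y)$ and an open set $G\subset\X$ such that
\begin{enumerate}[\upshape(i)]
\item $h=f$ on $\X\setminus G$;
\item on each component of $G$ the map $h$ is constant, $J_f=0$ a.e., and $f$ takes its values in the impression of one prime end of $\Y$.
\end{enumerate}
In particular, $h=f$ on $f^{-1}(\Y)$ and $|Dh|\le|Df|$ almost everywhere.
\end{theorem}

The condition on $J_f$ is necessary, because strong limits satisfy $\iint_\X|J_h|=|\Y|$. In many situations the passage from $f$ to $h$ changes nothing.

\begin{corollary}\label{cor}
The map $f$ of Theorem~\ref{thm} is itself a strong limit in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item No impression of a prime end of $\Y$ contains a rectifiable arc. This holds whenever $\partial\Y$ is locally connected.
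\item $Df=0$ a.e.\ on the set where $J_f=0$.
\end{enumerate}
Thus in case {\upshape(a)} we have $\overline\Ho_p(\X,\Y)=\widetilde\Ho_p(\X,\Y)$ for every $\X$, provided $(p,\ell)\ne(2,1)$.
\end{corollary}

One would like this equality for all targets. That statement is false.

\begin{theorem}\label{ex}
For every $\ell\ge1$ there are $\ell$-connected domains $\X,\Y$ and homeomorphisms $\X\onto\Y$ with uniformly bounded gradients whose weak limit $f$ has $J_f\not\equiv0$ and does not belong to $\overline\Ho_p(\X,\Y)$ for any $1\le p<\infty$.
\end{theorem}

The equality $\overline\Ho_p=\widetilde\Ho_p$ was discovered by Iwaniec and Onninen~\cite{IO1}, for Lipschitz domains and $p\ge2$. In~\cite{IO2} they approximated monotone Sobolev maps of a Jordan domain onto a Lipschitz domain, for $1<p<\infty$. De Philippis and Pratelli~\cite{DP} proved the equality for all $1\le p<\infty$ with bi-Lipschitz boundary data. These works build on the approximation of a single homeomorphism by diffeomorphisms~\cite{IKO1,HP}, which holds in any open set. For limits of homeomorphisms, however, they all need a regular target, since a limit may press a large part of $\X$ against $\partial\Y$. A related question about rough targets is raised in~\cite{IKO2}. For higher dimensions see the survey~\cite{He}.

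The proof gives smooth approximations and respects the boundary values, so the stronger form of the theorem of~\cite{IO1} extends as well.

\begin{theorem}\label{thmain}
The map $h$ of Theorem~\ref{thm} is the limit, uniformly on $\X$ and strongly in $\W^{1,p}$, of $\mathscr C^\infty$-diffeomorphisms $g_k\colon\X\onto\Y$ with $g_k\in h+\W^{1,p}_\circ(\X,\R^2)$.
\end{theorem}

Since the correction never increases the gradient, Theorem~\ref{ex} does no harm to the minimization of the $p$-harmonic energy.

\begin{corollary}\label{energy}
Let $2\le p<\infty$, $(p,\ell)\ne(2,1)$ and $\Ho_p(\X,\Y)\ne\varnothing$. Then
\[
\inf_{\Ho_p(\X,\Y)}\iint_\X|Dh|^p=\min_{\widetilde\Ho_p(\X,\Y)}\iint_\X|Dh|^p ,
\]
and every minimizing sequence of homeomorphisms has a strongly convergent subsequence.
\end{corollary}

Infinitely connected domains and the discontinuous limits that occur for $p<2$ are not treated here. Nor do we decide which maps with $f\ne h$ are strong limits.

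We close with an outline of the proof. Over the interior of $\Y$ we use the $p$-harmonic replacements of~\cite{IKO1,IO1}. They require convex cells, which a rough boundary does not provide. We therefore first move the image of $\X$ off $\partial\Y$. The parts to be moved are retracted onto short cross-cuts of $\Y$, and the regions they vacate are refilled from a thin collar inserted in $\X$. The retractions control diameters, a property that survives uniform convergence. Along most of the contact set the cross-cuts can be taken almost straight, so the energy hardly grows.

\section{Notation and Prerequisites}

Until Section~\ref{secweak} we allow $1<p<\infty$. The letter $c$ denotes absolute constants, and $|Dh|$ is the Hilbert--Schmidt norm. Let $\mathscr R_\circ$ be the space of continuous maps in $\W^{1,p}(\X,\R^2)$ that tend to zero at $\partial\X$, with the norm $\|u\|=\sup|u|+\|Du\|_{p}$. It is complete and lies in $\W^{1,p}_\circ$. By uniform convexity, if $g_k\to g$ uniformly and $\limsup\|Dg_k\|_p\le\|Dg\|_p$, then $\|g_k-g\|\to0$.

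\subsection{Domains and prime ends}
The facts collected here are classical, see~\cite[Chapter 2]{Po}. Map $\Y$ conformally onto a bounded domain whose boundary consists of $\ell$ disjoint circles, and let $\hY$ be the closure of that domain. We identify $\Y$ with the interior of $\hY$. The points of $\partial\hY$ are the \emph{prime ends}. The \emph{impression} of a prime end $\zeta$ consists of the planar limits of sequences in $\Y$ that tend to $\zeta$. The surface $\hX$ is defined in the same way.

The metric of $\hY$ is denoted by $d$, and $d(\zeta,\partial\hY)$ is the \emph{depth} of $\zeta$. Distances, diameters, lengths and areas refer to the original plane unless they carry the prefix $d$. A Jordan curve or a cross-cut of small $d$-diameter divides $\Y$ into two parts. One of them, the \emph{small side}, has small $d$-diameter.

\begin{enumerate}[(P1)]
\item \emph{Let $D$ be a small open disk or parallelogram such that the components of $\Y\cap\partial D$ have small $d$-diameter. Then each connected set $E\subset\Y\cap D$ lies on the small side of one of these components.}
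\item \emph{For connected $E\subset\Y$, the $d$-diameter of $E$ tends to zero uniformly with $\diam E$.}
\end{enumerate}
To see (P1), fix two points of $\Y$ in advance. One of them is far from $D$ and lies on no small side. A generic path in $\Y$ from $E$ to that point crosses $\partial D$ an odd number of times, and so it crosses some component an odd number of times. For (P2) apply (P1) to a small disk $D\supset E$, with radius chosen by the length--area principle so that $\Y\cap\partial D$ has small $d$-length.

For small $\tau>0$, let $R_\tau\colon\hY\to\Y$ move each point of depth less than $\tau$ along the normal to depth $\tau$, and fix all other points.
\begin{enumerate}[(P1)]\setcounter{enumi}{2}
\item \emph{There is a function $\omega$, with $\omega(\tau)\to0$ as $\tau\to0$, such that for all $\zeta\in\hY$
\[
\diam R_\tau\{d(\cdot,\zeta)\le4\tau\}\le\omega(\tau)\qquad\text{and}\qquad\dist(R_\tau\zeta,E)\le2\omega(\tau).
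\]
Here $E\subset\Y$ is any connected set meeting both $\{d(\cdot,\zeta)\le\tau\}$ and $\{d(\cdot,\zeta)\ge2\tau\}$.}
\end{enumerate}
Indeed, let $a=a(\tau)\to0$ be the largest area of the part of $\Y$ in a $d$-disk of radius $2\tau$. At depth at least $\tau$, the conformal map onto $\Y$ has derivative at most $\sqrt a/\tau$. This gives the first inequality. By the Cauchy--Schwarz inequality, some curve $\Y\cap\{d(\cdot,\zeta)=r\}$ with $\tau<r<2\tau$ has length at most $c\sqrt a$. It meets $E$ and contains a point of depth at least $\tau$, which gives the second.

We put $\pi(\zeta)=\lim_{\tau\to0}R_\tau\zeta\in\overline\Y$ whenever this limit exists in the plane. By (P3), if an arc in $\Y$ tends to $\zeta$ in $\hY$ and to $y$ in the plane, then $\pi(\zeta)=y$.

\subsection{Monotone mappings}
A continuous surjection between compact metric spaces is \emph{monotone} if its fibers are connected. Compositions of monotone maps are monotone, and so are uniform limits of monotone maps onto a locally connected space~\cite{Wh}. By the theorem of Youngs~\cite{Yo}, see also~\cite{IO2}, a map $\hX\to\hY$ is monotone if and only if it is a uniform limit of homeomorphisms. Such a map takes boundary circles onto boundary circles.

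The next lemma uses Kronrod's tree of level components~\cite{Kr}.

\begin{lemma}\label{retract}
Let $\Delta$ be a closed Jordan domain, $A\subset\partial\Delta$ a closed arc, and $\phi\colon\Delta\to\R$ a continuous function that is injective on $A$. There is a monotone retraction $P\colon\Delta\onto A$ with $\osc_{P(E)}\phi\le\osc_E\phi$ for every continuum $E\subset\Delta$. It maps the complementary closed arc of $\partial\Delta$ monotonically onto $A$.
\end{lemma}

\begin{proof}
Let $q\colon\Delta\to T$ collapse each component of each level set of $\phi$ to a point. The space $T$ is a one-dimensional unicoherent Peano continuum, that is, a dendrite~\cite{Kr,Wh}. The map $q$ embeds $A$ as an arc. Let $r\colon T\to q(A)$ be the first-point retraction, which is monotone, and put $P=(q|_A)^{-1}\circ r\circ q$. If $P(E)$ is not a point, then $r(q(E))\subset q(E)$, and hence $\phi(P(E))\subset\phi(E)$. The last assertion holds because every fiber of $P$ meets $A$, and disjoint continua in $\Delta$ cannot join interlacing pairs of boundary points.
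\end{proof}

\subsection{Admissible mappings}

\begin{definition}
A monotone map $H\colon\hX\onto\hY$ is \emph{admissible} if, as $\tau\to0$, the maps $R_\tau\circ H$ converge locally uniformly on $\X$, in the plane, to a map of class $\W^{1,p}(\X,\R^2)$. This limit is denoted by the corresponding small letter, $h=\pi\circ H$.
\end{definition}

\begin{lemma}\label{trunc}
Let $H\colon\hX\onto\hY$ be monotone. Suppose that continuous maps $F_j\colon\X\to\Y$ converge $d$-uniformly to $H$, and locally uniformly in the plane to $f\in\W^{1,p}(\X,\R^2)$. Then $H$ is admissible and $|Dh|\le|Df|$. Moreover, $h(x)=f(x)$ unless $H$ is constant near $x$.

Conversely, if $H$ is admissible, then there are homeomorphisms $F_j\colon\hX\onto\hY$ that converge in this way to $H$ and $h$.
\end{lemma}

\begin{proof}
Let $E\subset\X$ be a continuum. If $H(E)$ has $d$-diameter greater than $4\tau$, then (P3), applied to $F_j(E)$ with $j\to\infty$, yields
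\begin{equation}\label{near}
\dist\big(R_\tau H(x),f(E)\big)\le2\omega(\tau),\qquad x\in E .
\end{equation}
Otherwise $\diam R_\tau H(E)\le\omega(\tau)$. In both cases
\begin{equation}\label{equi}
\diam R_\tau H(E)\le\diam f(E)+4\omega(\tau).
\end{equation}
If $H$ is not constant near $x$, then \eqref{near} for small disks about $x$ shows that $R_\tau H(x)\to f(x)$. Each component of the set where $H$ is locally constant has such a point on its boundary, and $H$ takes the same value there. So $R_\tau H$ converges everywhere in $\X$, and locally uniformly by \eqref{equi}. The limit satisfies $\diam h(E)\le\diam f(E)$. Hence $h$ is absolutely continuous on almost all lines, with $|Dh|\le|Df|$.

For the converse, take a homeomorphism $F$ with $d(F,H)<\tau$. By (P3), $|R_\tau F-R_\tau H|\le\omega(\tau)$. On any compact subset of $\Y$, the map $R_\tau$ is a uniform limit of homeomorphisms of $\hY$ that move points along the normals by at most $\tau$. Compose $F$ with these and let $\tau\to0$.
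\end{proof}

\subsection{Lipschitz fillings}
Let $Q$ be a closed square. By a theorem of Kovalev~\cite{Ko}, every $M$-Lipschitz embedding $\partial Q\to\R^2$ extends to a $cM$-Lipschitz embedding of $Q$. For polygonal curves, the only case needed here, see also~\cite[Section 5]{HKO}. We need a version in which only the limit curve is Lipschitz. The straightening along a grid in its proof follows~\cite{DP}.

\begin{lemma}\label{fill}
Let $\Delta_j$ be closed Jordan domains, and let monotone maps $\gamma_j\colon\partial Q\onto\partial\Delta_j$ converge uniformly to a nonconstant $M$-Lipschitz map $\gamma$. Then, along a subsequence, the $\gamma_j$ extend to monotone maps $K_j\colon Q\onto\Delta_j$ that converge uniformly to a $cM$-Lipschitz map.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. It suffices to find, for all large $j$, a monotone extension within $c\delta$ of a $cM$-Lipschitz map. A monotone parametrization of a Jordan curve becomes injective under an arbitrarily small homotopy through injective parametrizations. Placing this homotopy in a thin frame along $\partial Q$, we may assume that $\gamma_j$ is injective. We shall find a homeomorphism $\Theta$ of the plane, within $c\delta$ of the identity, such that $\Theta\circ\gamma_j$ is polygonal and $cM$-Lipschitz. If $K$ is its Lipschitz extension, then $\Theta^{-1}\circ K$ is the required map.

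Choose a square grid of mesh $\delta$ that $\gamma$ meets at finitely many parameters $t_i$, and never at a vertex. Surround the distinct points $\gamma(t_i)$ by disjoint open disks of a very small radius $\rho$. Surround the $t_i$ by disjoint closed intervals $J_i$, of length less than $\rho$, which $\gamma$ maps into these disks. For large $j$ the curve $\gamma_j$ also maps $J_i$ into these disks, and it meets the grid only on $\bigcup J_i$. After a small homeomorphism of the plane it is polygonal and transversal to the grid.

If some $J_i$ contains two crossings, then an arc of the curve and a piece of the grid bound a region inside one of the disks. An innermost such region can be pushed across the grid by a homeomorphism supported in that disk, and this removes two crossings. After finitely many such moves each $J_i$ contains at most one crossing.

In each grid square the curve now consists of disjoint cross-cuts. Replace them by the chords with the same ends, bent slightly inward when both ends lie on one side, and run through them at constant speed. By the Schoenflies theorem this change is effected by a homeomorphism that preserves every square. The new speeds are at most $4M$ if $\rho$ is small compared with the gaps between the $t_i$.
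\end{proof}

\subsection{$p$-harmonic mappings}
As in~\cite{IO1}, a map is \emph{$p$-harmonic} if both its coordinates are $p$-harmonic functions. Such maps are of class $\mathscr C^1$. We quote four results.
\begin{enumerate}[(H1)]
\item Let $U$ be bounded and simply connected and $u\in\mathscr C(\overline U)$. There is a unique $p$-harmonic function in $\mathscr C(\overline U)$ equal to $u$ on $\partial U$. If $u\in\W^{1,p}(U)$, this function lies in $u+\W^{1,p}_\circ(U)$ and its $p$-energy is at most that of $u$~\cite{IO1,IO2}.
\item A $p$-harmonic map of a Jordan domain, continuous on the closure, that takes the boundary homeomorphically onto the boundary of a bounded convex domain is a diffeomorphism onto that domain~\cite{AS}, \cite[Section 2]{IO1}.
\item A locally uniform limit of $p$-harmonic homeomorphisms of a domain is a homeomorphism, unless its Jacobian vanishes identically~\cite[Section 3]{IO1}.
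\item For every $g\in\Ho_p(\X,\Y)$ there are $\mathscr C^\infty$-diffeomorphisms $g_k\colon\X\onto\Y$ with $g_k-g\to0$ in $\mathscr R_\circ$~\cite{IKO1}.
\end{enumerate}

\section{Approximation of admissible mappings}

This section is devoted to the following result.

\begin{theorem}\label{adm}
Let $1<p<\infty$ and let $H$ be admissible. Then there are $\mathscr C^\infty$-diffeomorphisms $g_k\colon\X\onto\Y$ such that $g_k-h\to0$ in $\mathscr R_\circ$.
\end{theorem}

\subsection{Lids and pockets}
Let $A$ be a cross-cut of $\Y$ of small $d$-diameter, whose closure $\overline A$ in $\hY$ is an arc joining two distinct prime ends. Its \emph{pocket} $\Omega$ is the small component of $\hY\setminus\overline A$. Closures of pockets are taken in $\hY$. We call $A$ an \emph{$L$-lid} if its ends also converge in the plane and there is a continuous function $\phi$ on $\overline\Omega\cap\Y$ such that
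\begin{equation}\label{lid}
|a-a'|\le|\phi(a)-\phi(a')|\qquad\text{and}\qquad\osc_E\phi\le L\diam E
\end{equation}
for all $a,a'\in A$ and all continua $E\subset\overline\Omega\cap\Y$.

\begin{lemma}\label{lids}
Let $\zeta\in\partial\hY$ and $\pi(\zeta)\in D$, where $D$ is a sufficiently small open set of one of two kinds:
\begin{enumerate}[\upshape(a)]
\item a disk centered on $\partial\Y$;
\item a parallelogram whose sides make angles $\pm\theta$ with a unit vector $e$, and whose two extreme vertices in the direction $e$ lie on $\partial\Y$.
\end{enumerate}
Then some component of $\Y\cap\partial D$ is an $L$-lid whose pocket contains $\zeta$, with $L=12$ in case {\upshape(a)} and $L=1/\cos\theta$ in case {\upshape(b)}. The $d$-diameter of the pocket tends to zero uniformly with $\diam D$.
\end{lemma}

\begin{proof}
No component of $\partial\Y$ fits into $D$, so the components of $\Y\cap\partial D$ are cross-cuts. By (P2) they have small $d$-diameter and their ends converge in $\hY$. These ends differ from $\zeta$, because $\pi$ sends them to $\partial D$. Apply (P1) to $E=\{R_\tau\zeta:0<\tau<\tau_0\}\subset D$. We obtain a component $A$ whose small side has $\zeta$ in its closure. Its ends are therefore distinct, and its pocket contains $\zeta$.

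In case (b) the arc $A$ avoids the two extreme vertices, and $\phi(y)=\langle y,e\rangle/\cos\theta$ satisfies \eqref{lid}. In case (a) use polar coordinates $(\rho,\vartheta)$ about the center of $D$. The set $\overline\Omega\cap\Y$ is simply connected and omits the center. So it carries a branch of $\vartheta$, and after a rotation $|\vartheta|\le\pi$ on $A$. Put $\phi=4\sqrt2\,\rho\sin(\vartheta/4)$. The derivative of $\phi$ along $A$ is at least one, and $|\nabla\phi|\le4\sqrt2$. If $\rho>\diam E$ somewhere on $E$, then $E$ lies in a disk omitting the center, and $\osc_E\phi\le4\sqrt2\diam E$. Otherwise $|\phi|\le4\sqrt2\diam E$ on $E$. As $8\sqrt2<12$, we have \eqref{lid}.
\end{proof}

\subsection{Emptying the pockets}
Let $C\subset\X$ be a compact region with smooth boundary $\sigma$, and let $s$ be arc length on $\sigma$. For $w>0$, cut $\X$ along $\sigma$ and insert the flat \emph{collar} $\sigma\times[0,w]$. The edge $\sigma\times\{0\}$ is attached to $C$ and is still called $\sigma$. Denote the new surface by $\X_w$, and let $\kappa\colon\hX_w\to\hX$ collapse the collar. The surface $\X_w$ is piecewise flat and bi-Lipschitz to $\X$. Admissible maps are defined on it as before, and the next lemma applies to them with the same proof, producing maps on $\X_{2w}$, and so on.

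\begin{lemma}\label{round}
Let $H$ be admissible with $h|_\sigma\in\W^{1,p}(\sigma)$. Let $\Omega_1,\dots,\Omega_N$ be pockets of $L$-lids, of $d$-diameter at most $\delta$, such that the sets $\overline\Omega_\nu\cap\Y$ are disjoint. Let $I_\nu\subset\Omega_\nu\cap\partial\hY$ be compact. Suppose that no $\overline\Omega_\nu$ contains the image of a component of $\sigma$, and that $\len(h|_\alpha)\le w$ for every arc $\alpha\subset\sigma$ that $H$ maps into some $\overline\Omega_\nu$. Then there is an admissible $H^*\colon\hX_w\onto\hY$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item $H^*=H\kappa$ wherever $H\kappa\notin\bigcup\overline\Omega_\nu$. Everywhere $d(H^*,H\kappa)\le\delta$ and $|h^*-h\kappa|\le(1+L)w$, and $h^*-h\kappa$ tends to zero at the boundary.
\item $|Dh^*|\le L|Dh|$ off the collar, $|\partial_sh^*|\le L|\partial_sh|$ on $\sigma$, and $|Dh^*(s,t)|\le cL(1+|\partial_sh(s)|)$ in the collar.
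\item $H^*(\sigma)\cap\partial\hY\subset H(\sigma)\setminus\bigcup I_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take homeomorphisms $F_j$ as in Lemma~\ref{trunc}. After a small perturbation, $F_j(\sigma)$ meets the lids transversally in finitely many points. We pass to subsequences without comment.

\step1{Caps}
Consider one pocket $\Omega$, with lid $A$ and compact set $I$. For large $j$ the set $F_j(\sigma)\cap\overline\Omega$ consists of finitely many disjoint arcs $F_j(\alpha)$ with ends on $A$. Each bounds, together with a subarc of $A$, a closed Jordan domain $\Delta\subset\overline\Omega\cap\Y$, which we call a \emph{cap}. Two caps are nested or disjoint. What remains of $\Omega$ after all caps are removed is connected, reaches $\partial\hY$ and misses $F_j(\sigma)$. It therefore misses $F_j(C)$. Hence a maximal cap lies on the same side of its arc $F_j(\alpha)$ as $F_j(C)$.

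Fix a connected open neighborhood $V$ of $I$ with $\overline V\subset\Omega$, and \emph{select} the maximal caps that meet $V$. (If $I$ is empty, select none.) The arc $F_j(\alpha)$ of such a cap joins $V$ to $A$. By equicontinuity the number of selected caps is bounded. We may assume that it is constant, and that their parameter arcs converge as $j\to\infty$.

For each selected cap $\Delta$, Lemma~\ref{retract} and \eqref{lid} give a monotone retraction $P\colon\Delta\onto\Delta\cap A$ with
\begin{equation}\label{P}
\diam P(E)\le L\diam E\qquad\text{for all continua }E\subset\Delta .
\end{equation}
Since $\partial\Delta=F_j(\alpha)\cup PF_j(\alpha)$, we have $\diam\Delta\le(1+L)w+o(1)$.

\step2{The new maps off the collar}
Outside the open collar, put $G_j=PF_j\kappa$ at the points that $F_j\kappa$ sends into a selected cap, except on the outer copy $\alpha\times\{w\}$ of the parameter arc of that cap. At all other points put $G_j=F_j\kappa$. By Step~1 this map is continuous.

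Let $S$ be a path from $x$ to $x'$ outside the open collar. Cut it into at most three pieces $S_i$ at the first and the last point that $F_j\kappa$ sends to a lid. At these two points $G_j=F_j\kappa$, and on each end piece $G_j$ is given by a single formula. By \eqref{P},
\[
|G_j(x)-G_j(x')|\le L\sum_i\diam F_j\kappa(S_i).
\]
So the $G_j$ are locally equicontinuous in the plane. Their limit $f^*$ satisfies
\begin{equation}\label{upper}
|f^*(x)-f^*(x')|\le L\len(h\kappa|_S).
\end{equation}
This gives the first two inequalities of (b) for $f^*$.

\step3{Filling the collar}
If $s$ is not in the parameter arc of a selected cap, put $G_j(s,t)=G_j(s,0)=G_j(s,w)$. Now let $\Delta_j$ be a selected cap with parameter arc $\alpha_j\to\alpha$. Make $G_j$ constant on the two transversal sides of the rectangle $\alpha_j\times[0,w]$. By Lemma~\ref{retract}, $G_j$ maps the boundary of this rectangle monotonically onto $\partial\Delta_j$.

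Let $\lambda=\len(h|_\alpha)$. Then $\lambda\le w$ by hypothesis, and $\lambda>0$ by (P2), since $F_j(\alpha_j)$ joins $V$ to $A$. Let $u(s)$ be the length of $h$ from the initial point of $\alpha$ to $s$, and set
\[
m\colon\alpha\times[0,w]\to Q=[0,\lambda]^2,\qquad m(s,t)=(u(s),\lambda t/w).
\]
By \eqref{upper}, the limit of the boundary maps has the form $\gamma\circ m$ with a $cL$-Lipschitz map $\gamma$ on $\partial Q$. Choose homeomorphisms $m_j\colon\alpha_j\times[0,w]\onto Q$ converging to $m$. Then $G_j\circ m_j^{-1}\to\gamma$ on $\partial Q$. With the extensions $K_j$ of Lemma~\ref{fill}, put $G_j=K_j\circ m_j$ on the rectangle. These maps converge uniformly, and the limit obeys the third inequality of (b). Thus $G_j\to f^*$ locally uniformly on $\X_w$, and $f^*\in\W^{1,p}(\X_w,\R^2)$.

Each $G_j\colon\hX_w\onto\hY$ is monotone. Over a point outside the selected caps its fiber is a fiber of $F_j\kappa$. Over $\Delta_j\setminus A$ it is a fiber of $K_jm_j$. Over a point $y\in\Delta_j\cap A$ it is the union of a fiber of $K_jm_j$ and the continuum on which $G_j=PF_j\kappa=y$. These two sets meet on $\alpha_j\times\{0\}$.

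\step4{The limit}
We claim that
\begin{equation}\label{tame}
y_j\in\Delta_j\ \text{ and }\ d(y_j,\zeta)\to0\qquad\text{imply}\qquad y_j\to\pi(\zeta),
\end{equation}
and likewise along subsequences. This is clear if $\zeta\in\Y$. If $\zeta\in\partial\hY$, the shortest segment from $y_j$ to $\partial\Y$ has length tending to zero and meets $\partial\Delta_j$. By (P2) we may therefore assume that $y_j\in\partial\Delta_j\subset F_j(\sigma)\cup A$. If $y_j=F_j(s_j)$ and $s_j\to s$, then $\zeta=H(s)$ and $y_j\to h(s)=\pi(\zeta)$. If $y_j\in A$, then $\zeta$ is an end of $A$, and again $y_j\to\pi(\zeta)$.

Let $x$ be close to $\partial\hX$ with $F_j(x)\in\Delta_j$. The normal segment from $x$ to $\partial\hX$ misses $\sigma$, and its image under $F_j$ has small $d$-diameter. This image first leaves $\Delta_j$ through the lid. By \eqref{tame} and compactness, its initial piece $E\subset\Delta_j$ has small diameter when $j$ is large. The continuum $E\cup P(E)$ contains $F_j(x)$ and $G_j(x)$. By \eqref{P} and (P2), these two points are close in both metrics.

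It follows that $f^*-h\kappa$ tends to zero at the boundary. Using (P2) on compact sets, it also follows that $G_j$ converges $d$-uniformly to a monotone map $H^*$. This map is admissible by Lemma~\ref{trunc}. For each $x$, the points $G_j(x)$ and $F_j\kappa(x)$ coincide or lie in the same selected cap. Hence $h^*=f^*$ by \eqref{tame}, and (a) and (b) follow.

Finally let $s\in\sigma$. If $F_j(s)$ lies in no selected cap for large $j$, then $F_j(s)$ avoids the sets $V$, so $H^*(s)=H(s)\notin\bigcup I_\nu$. Otherwise $H^*(s)$ lies on a subarc of some $\overline A$ whose ends belong to $H(\sigma)$. This subarc misses $\bigcup I_\nu$ and meets $\partial\hY$ at most at its ends. This proves (c).
\end{proof}

\subsection{Lifting a compact set off the boundary}

\begin{proposition}\label{lift}
Let $H$ be admissible, $C_0\subset\X$ compact and $\epsilon>0$. There is an admissible $H^*\colon\hX\onto\hY$ with
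\[
H^*(C_0)\subset\Y,\qquad d(H^*,H)<\epsilon,\qquad h^*-h\in\mathscr R_\circ,\qquad\|h^*-h\|<\epsilon .
\]
\end{proposition}

\begin{proof}
Let $C\supset C_0$ be the set of points of $\hX$ of depth at least $t$, and $\sigma=\partial C$. For almost every small $t$ we have $h|_\sigma\in\W^{1,p}(\sigma)$, and $H$ is nonconstant on each component of $\sigma$. Fix such a $t$, and let $Z=H(\sigma)\cap\partial\hY$ and $K=\pi(Z)=h(\sigma)\cap\partial\Y$. Let $0<w<1$. In the end $w$ will tend to zero.

\step1{The size of the pockets}
Choose $0<\delta<w$ so that every component of $\sigma$ has an $H$-image of $d$-diameter greater than $53\delta$, and so that
\begin{equation}\label{short}
\len(h|_\alpha)\le12^{-25}w\quad\text{whenever $H(\alpha)$ has $d$-diameter at most $53\delta$}
\end{equation}
and $\alpha\subset\sigma$ is an arc. If there were no such $\delta$, we would obtain in the limit an arc on which $H$ is constant while $h=\pi H$ has positive length.

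\step2{Almost straight lids}
Put $\mu(B)=\iint_{h^{-1}(B)}|Dh|^p$. This measure vanishes on sets of zero length, because the gradient of a Sobolev function vanishes a.e.\ on the preimage of a null set. Let $1/\cos\theta=1+w$. The set $K$ lies on finitely many rectifiable curves. So all of it but a part of $\mu$-measure less than $w/2$ is the union of finitely many disjoint compact sets $K_i$, where every chord of $K_i$ makes an angle less than $\theta$ with a fixed direction $e_i$.

Cover all but an arbitrarily small $\mu$-part of $K_i$ by finitely many disjoint thin closed strips perpendicular to $e_i$. In each strip containing two or more points of $K_i$, take the two extreme ones. Form the open parallelogram with these vertices and with sides at angles $\pm\theta$ to $e_i$. It lies in the strip and contains the other points of $K_i$ there. If the strips are thin, these parallelograms have disjoint closures, and Lemma~\ref{lids} associates with them pockets of $d$-diameter less than $\delta$. We may arrange that the compact set $K'\subset K$ not covered by them has $\mu(K')<w$.

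\step3{Circular lids}
The compact set $Z'=Z\cap\pi^{-1}(K')$ has an open neighborhood $O\subset\hY$ with
\[
\iint_{H^{-1}(O)}|Dh|^p<w .
\]
Cover $K'$ by the open disks of radius $r$ centered at a maximal $r$-separated subset of $K'$. They can be split into $25$ families, each consisting of disks with disjoint closures. If $r$ is small, the pockets that Lemma~\ref{lids} gives for the points of $Z'$ have $d$-diameter less than $\delta$ and closures in $O$. The parallelograms form a $26$th family.

Finitely many of all these pockets cover $Z$. Within one family distinct lids are disjoint, so the pockets are nested or disjoint, and we keep the maximal ones. Choose compact sets $I\subset\Omega\cap\partial\hY$, one for each remaining pocket, that still cover $Z$.

\step4{Twenty-six rounds}
Apply Lemma~\ref{round} to the families in turn, the parallelograms last. Before any round, the current map is $26\delta$-close to $H$ on $\sigma$, and its derivative along $\sigma$ is at most $12^{25}|\partial_sh|$. So Step~1 provides the hypotheses of the lemma. We arrive at an admissible map $H^\sharp$ on $\hX_{26w}$, and $H^\sharp(\sigma)\subset\Y$ by (c). Homeomorphisms close to $H^\sharp$ keep $\sigma$, and therefore $C$, at a fixed positive depth. Hence $H^\sharp(C)\subset\Y$.

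The first $25$ rounds change nothing at the points of $\X\setminus\sigma$ outside $H^{-1}(O)$, and the last has $L=1+w$. By (b),
\[
\iint_{\X_{26w}}|Dh^\sharp|^p\le(1+w)^p\iint_\X|Dh|^p+c^pw+c^pw\int_\sigma(1+|\partial_sh|)^p\,ds .
\]
By (a), $d(H^\sharp,H\kappa)\le26w$ and $|h^\sharp-h\kappa|\le cw$, and the latter difference tends to zero at the boundary.

Define $\Psi\colon\X\onto\X_{26w}$ by stretching the outer normals to $\sigma$ of length $\sqrt w$ to length $26w+\sqrt w$, and as the identity elsewhere. As $w\to0$, its local bi-Lipschitz constant tends to one and $\kappa\Psi$ tends to the identity. So $H^*=H^\sharp\circ\Psi$ tends to $H$, the map $h^*$ tends to $h$ uniformly, and $\limsup\|Dh^*\|_p\le\|Dh\|_p$. Thus $\|h^*-h\|\to0$.
\end{proof}

\subsection{$p$-harmonic replacements}
The following is the interior argument of~\cite{IO1}. We include it because it is stated there for Lipschitz domains.

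\begin{proposition}\label{inner}
If $H$ is admissible and $H(\X)\subset\Y$, then there are $g_k\in\Ho_p(\X,\Y)$ with $g_k-h\to0$ in $\mathscr R_\circ$.
\end{proposition}

\begin{proof}
Let $Q\Subset\Y$ be an open square and $U=h^{-1}(Q)\Subset\X$. Exhaust $Q$ by squares $Q_k\Subset Q_{k+1}$. Take homeomorphisms $F_k\to H$ so close to $H$ that the Jordan domains $U_k=F_k^{-1}(Q_k)$ satisfy
\[
h^{-1}(\overline Q_{k-1})\subset U_k\Subset h^{-1}(Q_{k+1}).
\]
They exhaust $U$, which is therefore simply connected. Let $\tilde h$ and $\tilde F_k$ be the $p$-harmonic extensions of $h|_{\partial U}$ and $F_k|_{\partial U_k}$. By (H2), $\tilde F_k$ maps $U_k$ homeomorphically onto $Q_k$. By the comparison principle,
\[
\sup_{U_k}|\tilde F_k-\tilde h|\le2\sup_{\partial U_k}|F_k-\tilde h|\longrightarrow0 .
\]
So $\tilde h(\overline U)=\overline Q$, while $\tilde h(\partial U)\subset\partial Q$. In particular $J_{\tilde h}\not\equiv0$, and by (H3) the map $\tilde h$ takes $U$ homeomorphically onto $Q$. Replacing $h$ by $\tilde h$ in $U$ turns the fibers over $Q$ into points and leaves all other fibers unchanged. By (H1) it does not increase the $p$-energy of either coordinate.

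Refine a Whitney decomposition of $\Y$ and enlarge its squares slightly. This gives a locally finite cover of $\Y$ by open squares of diameter less than a given $\rho$, which splits into at most $c$ families of disjoint squares. Make the replacements over one family after another. The squares shrink toward $\partial\Y$. So after each family we again have an admissible map, by (P2), and the change lies in $\mathscr R_\circ$. The final map is a homeomorphism $\X\onto\Y$ within $c\rho$ of $h$. As $\rho\to0$, uniform convexity applied to each coordinate gives convergence in $\mathscr R_\circ$.
\end{proof}

\subsection{Proof of Theorem~\ref{adm}}
Let $\epsilon>0$ and exhaust $\X$ by compact sets $C_m$. Starting with $H_0=H$, Proposition~\ref{lift} gives admissible maps $H_m$ with $H_m(C_m)\subset\Y$, $d(H_m,H_{m-1})<\epsilon_m$ and $\|h_m-h_{m-1}\|<\epsilon_m$. We choose the $\epsilon_m$ successively, so that $\sum\epsilon_m<\epsilon$ and $\sum_{i>m}\epsilon_i$ is less than the least depth of $H_m(C_m)$. The limit $H_\infty$ is monotone and maps $\X$ into $\Y$, where it coincides with $\lim h_m$. So it is admissible, $h_\infty-h\in\mathscr R_\circ$, and $\|h_\infty-h\|<\epsilon$. Proposition~\ref{inner} and (H4) finish the proof.\qed

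\section{Weak limits of homeomorphisms}\label{secweak}

\subsection{Proof of Theorems~\ref{thm} and~\ref{thmain}}
Let $h_j\in\Ho_p(\X,\Y)$ converge weakly to $f$. Their Dirichlet integrals are bounded. By the Courant--Lebesgue lemma they are locally equicontinuous, so $h_j\to f$ locally uniformly.

We show that they are also equicontinuous with respect to the metrics of $\hX$ and $\hY$. The Dirichlet integral is conformally invariant. So for $z\in\hX$, small $\delta$ and each $j$, there is a disk $B$ about $z$ in $\hX$, of radius between $\delta$ and $\sqrt\delta$, such that $h_j(\X\cap\partial B)$ has length $O(|\log\delta|^{-1/2})$. By (P2), either $h_j(\X\cap B)$ or $h_j(\X\setminus\overline B)$ has small $d$-diameter.

If equicontinuity fails, the second alternative occurs along a subsequence, with disks $B_j$ shrinking to a point. For $\ell\ge2$ this is impossible, since $h_j(\X\setminus\overline B_j)$ contains a loop that is essential in $\Y$. In any case
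\[
\iint_{\X\setminus\overline B_j}|J_{h_j}|=|h_j(\X\setminus\overline B_j)|\longrightarrow0 .
\]
For $p>2$ the Jacobians are equi-integrable, and this contradicts $\iint_\X|J_{h_j}|=|\Y|$. For $p=2$ the distributional convergence of Jacobians gives $J_f=0$ a.e., which was excluded.

Thus the $h_j$ extend continuously to $\hX$. The extensions are monotone, as each fiber is a decreasing intersection of closures of connected sets. A subsequence converges $d$-uniformly to a monotone map $H$. By Lemma~\ref{trunc} it is admissible, and Theorem~\ref{adm} provides the diffeomorphisms converging to $h=\pi H$.

Let $G$ be the set of points of $\X$ near which $H$ is a constant prime end. Lemma~\ref{trunc}, together with the obvious equality $h=f$ on $H^{-1}(\Y)$, gives (i). On a component of $G$ where $H=\zeta$, we have $h=\pi(\zeta)$, and the values of $f$ lie in the impression of $\zeta$. The areas of the images of this component under $h_j$ tend to zero, so $J_f=0$ a.e.\ there.\qed

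\subsection{Proof of the corollaries}
In Corollary~\ref{cor}, either hypothesis forces $f$ to be constant on each component of $G$. In case (a) this is because $f$ is absolutely continuous on almost all lines. Since $f=h$ at the boundary points of $G$ in $\X$, we get $f=h$. If $\partial\Y$ is locally connected, all impressions are points by Carath\'eodory's theorem~\cite{Po}.

In Corollary~\ref{energy}, let $\mathcal E$ be the infimum over homeomorphisms. For every weak limit $f$, Theorem~\ref{thm} gives $\mathcal E\le\iint|Dh|^p\le\iint|Df|^p$. If $f$ is the weak limit of a minimizing sequence, then also $\iint|Df|^p\le\mathcal E$. So the norms converge, and the convergence is strong.\qed

\section{A comb for which weak and strong limits differ}

We prove Theorem~\ref{ex}. For $k\ge1$ put
\[
a_k=2^{-k},\qquad I_k=(0.99a_k,\,1.01a_k),\qquad b_k=a_k/10,\qquad z_k(y)=\dist(y,2b_k\mathbb Z).
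\]
The target $\Y$ is the union of the rectangle $(-1,1)\times(-1,0)$ and the disjoint zigzag teeth
\[
T_k=\{(x+z_k(y),y):x\in I_k,\ 0\le y<1\}.
\]
The source $\X$ is the union of $(-1,3)\times(-1,0)$ and the straight teeth $J\times[0,1)$, where $J$ runs through $(1,2)$ and all the intervals $I_k$ and $2+I_k$. Both domains are simply connected.

\subsection{The weak limit}
Fix $j\ge2$. We first absorb into the base the teeth over $I_k$ with $k\le j$, and those over $2+I_k$ with $k\ge j$. For a tooth over $(a-e,a+e)$, compress it vertically to height $e$. Then map its union with the box $(a-2e,a+2e)\times(-e,0)$ onto that box, fixing the bottom and the lateral sides of the box. Rescaled copies of one bi-Lipschitz map do this for all teeth.

Next let $u_j\colon(-1,3)\onto(-1,1)$ be the increasing function with
\[
u_j(x)=x\ \text{ for }x\le1.01a_{j+1},\qquad u_j(x)=x-2\ \text{ for }x\ge2+0.99a_{j-1},
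\]
which maps $(1,2)$ affinely onto $I_j$ and is affine on the two remaining intervals. It is $1$-Lipschitz, and it matches the feet of the remaining teeth with the intervals $I_k$. Apply $(x,y)\mapsto(u_j(x),y)$ in the base, and $(x,y)\mapsto(u_j(x)+z_k(y),y)$ in the tooth whose foot goes to $I_k$.

The composite maps $h_j\colon\X\onto\Y$ are homeomorphisms with uniformly bounded gradients. A subsequence converges weakly in every $\W^{1,p}$ to a map $f$ with
\[
f(x,y)=(0,y)\qquad\text{on }(1,2)\times(0,1).
\]
All these maps are the identity on $(-1,0)^2$. So $J_f\not\equiv0$, and we obtain any connectivity $\ell$ by removing the same $\ell-1$ disjoint closed disks from this square in both domains.

\subsection{Failure of strong approximation}
Suppose that continuous maps $g_i\colon\X\to\Y$ converge to $f$ in $\W^{1,1}$. Along a subsequence they converge in $\W^{1,1}$, hence uniformly, on some segment $\{x\}\times[\frac14,\frac34]$ with $1<x<2$. For large $i$ the image of this segment lies in a single tooth $T_k$, where $k=k_i\to\infty$, and it passes through all heights in $[\frac13,\frac23]$. Between the heights $mb_k$ and $(m+1)b_k$ its first coordinate changes by at least $b_k-0.02a_k=0.8b_k$. So this coordinate has variation at least $0.8(\frac13-2b_k)$. But the variation must tend to zero, a contradiction.\qed

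\begin{thebibliography}{99}

\bibitem{AS} G. Alessandrini and M. Sigalotti, \textit{Geometric properties of solutions to the anisotropic $p$-Laplace equation in dimension two}, Ann. Acad. Sci. Fenn. Math. \textbf{26} (2001), 249--266.

\bibitem{DP} G. De Philippis and A. Pratelli, \textit{The closure of planar diffeomorphisms in Sobolev spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37} (2020), 181--224.

\bibitem{He} S. Hencl, \textit{Ball--Evans approximation problem: recent progress and open problems}, arXiv:2502.01336.

\bibitem{HKO} S. Hencl, A. Koski and J. Onninen, \textit{Sobolev homeomorphic extensions from two to three dimensions}, arXiv:2112.14767.

\bibitem{HP} S. Hencl and A. Pratelli, \textit{Diffeomorphic approximation of $W^{1,1}$ planar Sobolev homeomorphisms}, J. Eur. Math. Soc. \textbf{20} (2018), 597--656.

\bibitem{IKO1} T. Iwaniec, L. V. Kovalev and J. Onninen, \textit{Diffeomorphic approximation of Sobolev homeomorphisms}, Arch. Ration. Mech. Anal. \textbf{201} (2011), 1047--1067.

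\bibitem{IKO2} T. Iwaniec, L. V. Kovalev and J. Onninen, \textit{Approximation up to the boundary of homeomorphisms of finite Dirichlet energy}, Bull. Lond. Math. Soc. \textbf{44} (2012), 871--881.

\bibitem{IO1} T. Iwaniec and J. Onninen, \textit{The weak and strong closures of Sobolev homeomorphisms are the same}, arXiv:1201.3864 (section numbers refer to this version). Published as \textit{Limits of Sobolev homeomorphisms}, J. Eur. Math. Soc. \textbf{19} (2017), 473--505.

\bibitem{IO2} T. Iwaniec and J. Onninen, \textit{Monotone Sobolev mappings of planar domains and surfaces}, Arch. Ration. Mech. Anal. \textbf{219} (2016), 159--181.

\bibitem{Ko} L. V. Kovalev, \textit{Optimal extension of Lipschitz embeddings in the plane}, Bull. Lond. Math. Soc. \textbf{51} (2019), 622--632.

\bibitem{Kr} A. S. Kronrod, \textit{On functions of two variables}, Uspekhi Mat. Nauk \textbf{5} (1950), no.~1, 24--134.

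\bibitem{Po} Ch. Pommerenke, \textit{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem{Wh} G. T. Whyburn, \textit{Analytic topology}, Amer. Math. Soc., Providence, RI, 1963.

\bibitem{Yo} J. W. T. Youngs, \textit{Homeomorphic approximations to monotone mappings}, Duke Math. J. \textbf{15} (1948), 87--94.

\end{thebibliography}

\end{document}
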